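\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmstar}{Theorem}
\theoremstyle{definition}
\newtheorem*{defnstar}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathrm U}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\DD}{DD}
\DeclareMathOperator{\id}{id}

\title{Higher Dixmier-Douady bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theorems of Dixmier-Douady and Serre on bundles of algebras are extended
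from degree three to degree four. The fiber is a chain of copies of $B(H)$
indexed by the integers, and the structure group consists of all its
automorphisms of bounded spread, the quantum cellular automata. We determine
the homotopy type of this group. For infinite dimensional $H$ it is a
$K(\Z,3)$, so isomorphism classes of bundles over $X$ form the group
$H^4(X;\Z)$. For finite dimensional $H$ its identity component deloops an
infinite projective unitary group, and it follows that the 4-classes on a finite
complex carried by chains of matrix algebras are precisely the torsion classes.
Passing to the lattice $\Z^d$ and fixing a diagonal subalgebra gives a
Dixmier-Douady theorem in every degree $d+3$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An integral 3-class has two classical geometric forms, a gerbe and a bundle of
algebras. Two theorems govern the second. By Dixmier and Douady \cite{DD},
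locally trivial bundles with fiber $B(H)$, for $H$ separable and infinite
dimensional, are classified up to isomorphism by $H^3(X;\Z)$. By Serre
\cite[Th.~1.6]{Gro}, the classes on a finite complex which come from bundles of
matrix algebras are exactly the torsion classes.

Gerbes have been carried to higher degree, as the 2-gerbes of Breen
\cite{Breen}, the bundle 2-gerbes of Stevenson \cite{Stev} and the bigerbes and
multigerbes of Kottke and Melrose \cite{KM}. A bigerbe lives on auxiliary spaces
over $X$, and its class determines it only up to stable isomorphism. Our purpose
is to do the same for bundles of algebras. We look for a single algebraic
object whose locally trivial forms over $X$, up to isomorphism, are the
elements of $H^4(X;\Z)$, and for a finite rank version of it which accounts for
the torsion.

Let $H$ be a separable Hilbert space of dimension $n\in\{2,3,\dots,\infty\}$. To
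a finite set $S\subset\Z^d$ attach $A(S)=B(H^{\otimes S})$, and let the
\emph{lattice algebra} $A$ be the union of these. For $d=1$ we call it the
\emph{chain of rank $n$}. An automorphism $\alpha$ of $A$ has \emph{spread} at
most $r$ if $\alpha^{\pm1}$ carry the algebra of each site into that of the ball
of radius $r$ around it.

\begin{defnstar}
A \emph{chain bundle of rank $n$} is a locally trivial bundle with fiber the
chain of rank $n$ and structure group $G_n$, the group of all its automorphisms
of bounded spread.
\end{defnstar}

The topology of $G_n$ is described in \S\ref{S:aut}; for fixed spread it is
that of pointwise strong convergence. With $d=0$ in place of $d=1$ the group
would be $\PU(H)$, and the bundles those of Dixmier-Douady and Serre.

\begin{thmstar}[Thm.~\ref{T:DD}, Thm.~\ref{T:Serre}]
Let $X$ be a CW complex. A chain bundle $\cA\to X$ has a characteristic class
$\DD(\cA)\in H^4(X;\Z)$, additive under tensor products.
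\begin{enumerate}
\item[(i)] The map $\DD$ is a bijection from isomorphism classes of chain
bundles of infinite rank onto $H^4(X;\Z)$.
\item[(ii)] If $X$ is finite and $n<\infty$, a class is that of a chain bundle
of rank $n$ if and only if a power of $n$ annihilates it. In particular the
bundles of finite rank represent exactly the torsion subgroup.
\end{enumerate}
\end{thmstar}

A bundle of infinite rank is trivial exactly when it splits as a tensor product
of a left and a right half. For the bundle with class $\frac12p_1$ on a spin
manifold these splittings correspond to string structures, as do the
doubled trivializations of the Brylinski-McLaughlin bigerbe in \cite{KM}.

Both parts of the theorem follow from the computation of the homotopy type of
$G_n$.

\begin{thmstar}[Thm.~\ref{T:type}]
The group $G_\infty$ is a $K(\Z,3)$. For finite $n$, the identity component of
$G_n$ is weakly equivalent to $B\PU(n^\infty)$, where
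$\PU(n^\infty)=\varinjlim\PU(n^k)$.
\end{thmstar}

The reason is that an automorphism in the identity component can be written as
the product of one supported on a left half-line and one supported on a right
half-line. The ambiguity in doing so is a projective unitary on finitely many
sites. We show that the factorization can be made in continuous families, and
that the two half-line groups are weakly contractible.

For higher degrees take $H=L^2[0,1]$, and let the \emph{diagonal} $D\subset A$
consist of the multiplication operators.

\begin{thmstar}[Thm.~\ref{T:all}]
For all $d\ge0$ and $r\ge1$, the automorphisms of spread at most $r$ which fix
$D$ pointwise form a Polish abelian group of type $K(\Z,d+2)$. Bundles of
lattice algebras with this structure group are classified by $H^{d+3}(X;\Z)$.
\end{thmstar}

For $d\le1$ the diagonal can be forgotten without changing the classification.
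For $d\ge2$ we do not determine the homotopy type of the full automorphism
group, where further invariants appear \cite{HFH,JST}, and we do not prove a
Serre theorem.

The components of $G_n$, for finite $n$, are described by the index of Gross,
Nesme, Vogts and Werner \cite{GNVW}, and the second theorem above is a families
version of their result. The boundary factors of \S\ref{S:boundary} are their
support algebras, in essentially the form given by Freedman and Hastings
\cite{FH}. The expectation that one more lattice direction should deloop goes
back to Kitaev. It has been realized for spaces of states \cite{BHPQSS,Kub}, and
for spectra built from automata by blending or by $K$-theory
\cite{CGT,JY,Lud,JST}. The classification of bundles calls for something
different, namely the homotopy type of the automorphism group of one fixed
algebra in its own topology, with no stabilization. That a finite group acting
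on a chain has a class in $H^3(\,\cdot\,;\U(1))$ is familiar from Else and
Nayak \cite{EN}. Such actions give flat chain bundles, whereas in (ii) the space
$X$ may be simply connected. Another extension of Dixmier-Douady theory, in which
the unit spectra of $K$-theory replace ordinary cohomology, is due to Dadarlat
and Pennig \cite{DP}.

Section~\ref{S:lattice} fixes conventions. Automorphisms of a chain are cut in
\S\ref{S:cut}, first singly and then in families, and the homotopy type of $G_n$
is found in \S\ref{S:group}. The 4-class, trivializations and Serre's theorem are
the subject of \S\ref{S:class}. Higher degrees are treated in \S\ref{S:higher}.

\section{Lattice algebras}\label{S:lattice}

\subsection{Automorphisms of bounded spread}\label{S:aut}

We give $\Z^d$ the supremum metric and write $S^r$ for the closed
$r$-neighborhood of $S$. For infinite $S$, the algebra $A(S)$ is the union of the
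algebras of its finite subsets, with no completion. The commutant of $A(S)$ in
$A$ is $A(\Z^d\setminus S)$. Automorphisms preserve adjoints, and tensor products
of von Neumann algebras are spatial.

Let $G^r$ be the set of automorphisms of spread at most $r$. Taking commutants
shows that $\alpha\in G^r$ maps $A(S)$ into $A(S^r)$. For finite $S$ this map is
normal, since $\alpha$ and $\alpha^{-1}$ preserve order. We topologize $G^r$ by
strong convergence of $\alpha^{\pm1}(a)$ for each $a\in A$. Weak and norm
convergence agree on density matrices, so it is equivalent to require that
\begin{equation}\label{E:top}
\alpha\longmapsto\varphi\circ\alpha^{\pm1}|_{A(S)}
\quad\text{be norm continuous}
\end{equation}
for all finite $S$ and all normal functionals $\varphi$ on $A(S^r)$. It follows
that $\alpha(a)$ is jointly strongly continuous in $\alpha$ and bounded
$a\in A(S)$, and that composition $G^r\times G^s\to G^{r+s}$ is continuous. The
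space $G^r$ is Polish. Indeed the maps induced by $\alpha^{\pm1}$ on preduals
embed it in a countable product of Polish spaces, and the image is closed because
mutually inverse unital completely positive maps are $*$-isomorphisms.

The union $G=\bigcup_rG^r$ is given the direct limit topology. It is a group in
the category of compactly generated spaces, in which we work, and any map to it
from a compact space lands in some $G^r$. The automorphisms which are trivial
outside a finite set $S$ form the subgroup $\PU(H^{\otimes S})$, with its strong
topology.

\subsection{Bundles}

Bundles with structure group $G$ over a CW complex $X$ are classified by
$[X,BG]$. The sitewise tensor product of lattice algebras induces a tensor
product of bundles. Tensoring with the lattice algebra of $\ell^2$ defines the
\emph{stabilization} $\alpha\mapsto\alpha\otimes\id$, which for chains is a
homomorphism $G_n\to G_\infty$.

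We use two facts from \cite{DD}. First, for infinite dimensional $H$ the group
$\U(H)$ is contractible in the strong topology and is a principal circle bundle
over $\PU(H)$, which is therefore a $K(\Z,2)$. Second, over a compact metric
space, the direct sum of a separable continuous field of Hilbert spaces with the
trivial field $\ell^2$ is trivial.

\section{Cutting a chain}\label{S:cut}

Until \S\ref{S:higher} we take $d=1$, and omit the subscript from $G_n$ when the
rank plays no role.

\subsection{Boundary factors}\label{S:boundary}

Fix $m\in\Z$ and $\alpha\in G^r$. For $R\ge r$ put
\[
I_-=(m-R,m],\qquad I_+=(m,m+R],\qquad I=I_-\cup I_+,
\]
and let $J_\pm$ and $J$ be the same intervals with $R+r$ in place of $R$. Define
\[
P_R=A(I)\cap\alpha(A({\le}m)),\qquad Q_R=A(I)\cap\alpha(A({>}m)).
\]

\begin{lem}\label{L:factor}
The algebras $P_R$ and $Q_R$ are type I factors with $A(I)=P_R\otimes Q_R$.
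Moreover
\begin{equation}\label{E:enlarge}
P_{R+1}=A(\{m-R\})\otimes P_R,\qquad Q_{R+1}=Q_R\otimes A(\{m+R+1\}).
\end{equation}
\end{lem}

\begin{proof}
The algebra $N=\alpha^{-1}(A(I))$ lies in $A(J_-)\otimes A(J_+)$. It is the
commutant in $A$ of the two algebras
\[
\alpha^{-1}(A({\le}m-R))\subset A({\le}m),\qquad
\alpha^{-1}(A({>}m+R))\subset A({>}m).
\]
If $a\in N$ and $\varphi$ is a normal functional on $A(J_+)$, the slice
$(\id\otimes\varphi)(a)$ still commutes with both, so it lies in $N\cap A(J_-)$.
The same holds on the other side. By the commutation theorem for tensor products,
$N=(N\cap A(J_-))\otimes(N\cap A(J_+))$. Applying $\alpha$ gives
$A(I)=P_R\otimes Q_R$, and tensor factors of a type I factor are type I factors.

In \eqref{E:enlarge} each right side is contained in the left. The right sides
are each other's commutants in the algebra of the larger interval, while the left
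sides commute, so equality holds.
\end{proof}

Taking the union over $R$ gives
\begin{equation}\label{E:halves}
\alpha(A({\le}m))=A({\le}m-R)\otimes P_R,\qquad
\alpha(A({>}m))=Q_R\otimes A({>}m+R).
\end{equation}
For finite $n$, write $P_R\cong M_k(\C)$ and set $\ind\alpha=k/n^R$. This is the
index of \cite{GNVW}, where it is shown to be independent of $m$ and $R$ and
multiplicative in $\alpha$. As $k$ divides $n^{2R}$, it lies in the free abelian
group $\Lambda_n\subset\mathbb Q_{>0}$ generated by the primes dividing $n$. For
$n=\infty$ we set $\ind\alpha=1$; in this case $P_R$ and $Q_R$ are infinite
dimensional once $R>r$. Let $G^\circ$ be the kernel of the index.

We say that $u\in\PU(H^{\otimes I})$ \emph{cuts $\alpha$ at $m$} if
$uP_Ru^*=A(I_-)$. For $R>r$ such an element exists exactly when
$\alpha\in G^\circ$. By \eqref{E:halves}, $\Ad u\circ\alpha$ then preserves both
halves of the chain, so
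\begin{equation}\label{E:cut}
\Ad u\circ\alpha=\gamma_-\gamma_+,
\end{equation}
where $\gamma_-$ is trivial on $A({>}m)$, $\gamma_+$ is trivial on $A({\le}m)$,
and both have spread at most $r+2R$. They depend continuously on $(u,\alpha)$.

\subsection{Continuous families}

\begin{prop}\label{P:families}
Let $t\mapsto\alpha_t$ be a continuous map from a compact metric space $K$ to
$G^r$, and let $R>r$. Then $\ind\alpha_t$ is locally constant. If it is
identically $1$, then
\[
\cF_{m,R}=\{(t,u):u\text{ cuts }\alpha_t\text{ at }m\}\longrightarrow K
\]
is a principal bundle for $\PU(H^{\otimes I_-})\times\PU(H^{\otimes I_+})$, and
$\cF_{m,R+1}$ is obtained from it by extension of the structure group.
\end{prop}

\begin{proof}
The stated group is the stabilizer of $A(I_-)$. So it is enough to find, near
each $t_0$, strongly continuous unitaries from $H^{\otimes I}$ to a fixed product
$H_1\otimes H_2$ which carry $P_R(\alpha_t)$ to $B(H_1)$. The last assertion then
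follows from \eqref{E:enlarge}.

We work first at radius $R-1$. Until the final step $I$, $J_\pm$, $P_t$ and $Q_t$
refer to this radius, and $V=H^{\otimes I}$. Choose a faithful normal state
$\varphi$ on $A(J_+)$ and put
\[
E_t=\alpha_t\circ(\id\otimes\varphi)\circ\alpha_t^{-1}:A(I)\longrightarrow P_t.
\]
This is a conditional expectation with
$E_t(p\otimes q)=\varphi(\alpha_t^{-1}q)\,p$, and $E_t(a)$ is strongly continuous
in $t$. There are similar expectations $E_t'$ onto $Q_t$.

The main point is to produce continuous minimal projections. Let $\xi\in V$ be a
unit vector which is a product for $P_{t_0}\otimes Q_{t_0}$, and let $e$ be the
projection onto it. Extend its state to a state $\omega$ on $A$, using vector
states at the other sites. By \eqref{E:halves}, $\omega\circ\alpha_{t_0}$ is a
product state on $A(J_-)\otimes A(J_+)$. Hence
$\omega\circ\alpha_{t_0}\circ\alpha_t^{-1}$ is a normal product state on
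$P_t\otimes Q_t$, and by \eqref{E:top} its value on $e$ tends to $1$ as
$t\to t_0$. It is a mixture of pure product states, so there are minimal
projections $p\in P_t$ and $q\in Q_t$, depending on $t$, with
$\|e-p\otimes q\|\to0$. Consequently
\[
\|E_t(e)-\varphi(\alpha_t^{-1}q)\,p\|\longrightarrow0 .
\]
The norm is strongly lower semicontinuous, so
$\liminf\|E_t(e)\|\ge\lambda=\|E_{t_0}(e)\|>0$. For $t$ near $t_0$ the positive
element $E_t(e)$ of the factor $P_t$ therefore has one simple eigenvalue above
$2\lambda/3$, and the rest of its spectrum lies below $\lambda/3$. Continuous
functional calculus gives strongly continuous minimal projections $p_t\in P_t$
with $p_{t_0}\xi=\xi$. In the same way we obtain $q_t\in Q_t$. Normalizing
$p_tq_t\xi$ gives continuous unit vectors $\xi_t$, each a product for
$P_t\otimes Q_t$.

The subspaces $V_t'=q_tV=P_t\xi_t$ and $V_t''=p_tV=Q_t\xi_t$ form separable
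continuous fields of Hilbert spaces over a compact neighborhood of $t_0$. The
unitaries
\[
V'_t\otimes V''_t\longrightarrow V,\qquad a\xi_t\otimes b\xi_t\longmapsto ab\xi_t
\quad(a\in P_t,\ b\in Q_t)
\]
carry $B(V_t')$ to $P_t$. They form an isomorphism of fields, since they take the
total set of sections $E_t(a)\xi_t\otimes E'_t(b)\xi_t$ to continuous sections.

By \eqref{E:enlarge}, passing to radius $R$ replaces $V'$ and $V''$ by
$H\otimes V'$ and $V''\otimes H$. For finite $n$ these are vector bundles, so they
are trivial near $t_0$. For $n=\infty$ each has a trivial summand
$H\otimes\C\xi_t\cong\ell^2$, and so is trivial. Their trivializations give the
required unitaries.
\end{proof}

\section{The automorphism group of a chain}\label{S:group}

\subsection{Half-lines}

Let $G_{>l}$ be the subgroup acting trivially on $A({\le}l)$, and $G_{\le l}$ the
subgroup acting trivially on $A({>}l)$. If $\alpha\in G_{>l}$ and $m-R\le l$,
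then \eqref{E:halves} gives
\begin{equation}\label{E:trivialP}
P_R=\alpha(A(I_-)).
\end{equation}
Thus $G_{>l}\subset G^\circ$, and by symmetry $G_{\le l}\subset G^\circ$.

\begin{prop}\label{P:half}
The groups $G_{>l}$ and $G_{\le l}$ are weakly contractible.
\end{prop}

\begin{proof}
It suffices to contract a map $\alpha:S^k\to G_{>0}\cap G^r$.

We claim that for some $R$ the bundles $\cF_{m,R}$ over $S^k$ are trivial for
every $m$. For $k=0$ there is nothing to prove. Otherwise $\cF_{m,r+1}$ is
classified by two elements of the finitely generated abelian group
$\Pi=\pi_{k-1}\PU(H^{\otimes(r+1)})$, which describe the bundles of algebras
$P_{r+1}$ and $Q_{r+1}$. When $R>r$ and $R\ge m$, the bundle $P_R$ is trivial by
\eqref{E:trivialP}. So is $Q_{2R}$, being isomorphic to $P_R\otimes Q_R=A(I)$.
Thus both elements lie in the kernel of
\[
\Pi\longrightarrow\varinjlim_R\pi_{k-1}\PU(H^{\otimes R}).
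\]
This kernel does not depend on $m$ and is finitely generated, so it dies at some
finite stage $R$. This proves the claim.

Put $L=2R$ and choose sections $u_j$ of $\cF_{jL,R}$ for $j\ge1$. They are
supported in the consecutive blocks $(jL-R,jL+R]$. Let $W=\prod_j\Ad u_j$. Since
$u_i$ is supported on one side of $jL$ when $i\ne j$, the automorphism $W\alpha$
preserves the two halves at every $jL$. Therefore $W\alpha=\prod_{j\ge0}\Ad v_j$,
with $v_j$ a continuous map from $S^k$ to the projective unitary group of
$(jL,(j+1)L]$. It remains to contract a family of the form
\[
\prod_{j\ge1}\Ad g_j,\qquad g_j:S^k\longrightarrow\PU(H^{\otimes B_j}),
\]
where $B_1,B_2,\dots$ are consecutive blocks of $L$ positive integers.

The individual $g_j$ need not be null-homotopic, but they can be swept to
infinity. Let $w_j(s)$, $0\le s\le1$, act on
$H^{\otimes B_j}\otimes H^{\otimes B_{j+1}}$ as $1$ on symmetric tensors and as
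$e^{i\pi s}$ on antisymmetric ones. Thus $w_j(1)$ exchanges the two blocks. Define
$h_j:S^k\to\PU(H^{\otimes B_j})$ by
\[
h_1=g_1,\qquad h_{j+1}=w_j(1)h_jw_j(1)^{-1}g_{j+1},
\]
and set
\[
\Gamma_{j+s}=\Ad\big(w_j(s)h_jw_j(s)^{-1}\big)\circ\prod_{i>j}\Ad g_i .
\]
This is a homotopy, parameterized by $[1,\infty)$, which starts at the given
family and has spread at most $3L$. After time $j$ it is the identity on all sites
to the left of $B_j$. So it extends continuously by $\Gamma_\infty=\id$.
\end{proof}

\subsection{The homotopy type}

Give the direct limit topologies to
\[
G_-=\bigcup_lG_{\le l},\qquad G_+=\bigcup_lG_{>l},\qquad
G_\loc=\bigcup_l\PU(H^{\otimes[-l,l]}).
\]
The first two groups are weakly contractible by Proposition~\ref{P:half}.

\begin{prop}\label{P:fibration}
Composition $G_-\times G_+\to G^\circ$ is a surjective Serre fibration. Its fibers
are the orbits of the free action
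$(\beta,\gamma)\mapsto(\beta g^{-1},g\gamma)$ of $G_\loc$.
\end{prop}

\begin{proof}
Let $\alpha$ map a cube to $G^\circ$. The bundle of Proposition~\ref{P:families}
has a section $u$, and by \eqref{E:cut} the pair
$(\Ad u^{-1}\circ\gamma_-,\gamma_+)$ lifts $\alpha$. Suppose $(\beta,\gamma)$ and
$(\beta',\gamma')$ are two lifts over a compact set. Then
$g=\beta'^{-1}\beta=\gamma'\gamma^{-1}$ is trivial outside a fixed finite
interval, so it is a continuous map to $G_\loc$. A map to $G_\loc$ extends from a
face to the cube, and so the lift may be prescribed on a face.
\end{proof}

\begin{thm}\label{T:type}
The identity component of $G_n$ is $G_n^\circ$, and it is weakly equivalent to
$BG_{n,\loc}$. In particular $G_\infty$ is a $K(\Z,3)$. For finite $n$ the nonzero
homotopy groups of $G_n$ are
\[
\pi_0=\Lambda_n,\qquad \pi_2=\Z[\tfrac1n]/\Z,\qquad
\pi_{2k}=\Z[\tfrac1n]\quad(k\ge2).
\]
\end{thm}

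\begin{proof}
On singular complexes Proposition~\ref{P:fibration} gives a principal fibration
with contractible total space. Together with local constancy of the index this
proves the first statement.

The group $G_\loc$ is the base of a principal circle bundle with total space
$\U_\loc=\bigcup_l\U(H^{\otimes[-l,l]})$. For $n=\infty$ this is weakly
contractible, so $G_\loc$ is a $K(\Z,2)$. For finite $n$, adding a site replaces a
unitary by its $n$-fold block sum. Bott periodicity then shows that
$\pi_k\U_\loc$ is $\Z[\frac1n]$ for odd $k$ and zero for even $k$. The scalar
circle gives the subgroup $\Z\subset\Z[\frac1n]$ of $\pi_1$. This yields the
homotopy groups of $G_n^\circ$.

Finally, choose in $\C^n$ mutually independent tensor factors $\C^p$, one for each
prime $p$ dividing $n$. Let $\tau_p$ move the factor $\C^p$ at every site one step
to the right. These automorphisms commute and $\ind\tau_p=p$, so they define a
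homomorphism $\Lambda_n\to G_n$ splitting the index.
\end{proof}

\section{The 4-class of a chain bundle}\label{S:class}

\subsection{Classification}

The proof of Theorem~\ref{T:type} identifies $\pi_4BG_\infty$ with
$\pi_1\U(1)=\Z$, and so fixes a generator of $H^4(BG_\infty;\Z)$. For a chain
bundle $\cA\to X$ of any rank, let $\DD(\cA)$ be the pullback of this generator by
the classifying map of the stabilization of $\cA$.

\begin{thm}\label{T:DD}
Over a CW complex $X$, the map $\DD$ is a bijection from isomorphism classes of
chain bundles of infinite rank to $H^4(X;\Z)$. It commutes with pullback, and
$\DD(\cA\otimes\cA')=\DD(\cA)+\DD(\cA')$ in all ranks.
\end{thm}

\begin{proof}
By Theorem~\ref{T:type}, $BG_\infty$ is a $K(\Z,4)$. The tensor product induces a
map $K(\Z,4)\times K(\Z,4)\to K(\Z,4)$, which is determined up to homotopy by its
effect on $\pi_4$. On either factor it is stabilization. This respects the
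fibration of Proposition~\ref{P:fibration} and is the identity on scalar
unitaries, so it induces the identity of $\Z$.
\end{proof}

\subsection{Trivializations}

There are two concrete ways to exhibit the vanishing of the class. A \emph{cut} of
a chain bundle is a reduction of its structure group to $G_{\le0}\times G_{>0}$,
that is, a locally standard factorization of the fibers into left and right
halves. Fix a unit vector in $H$ and let $\omega$ be the corresponding product
state of $A$. A \emph{vacuum} is a reduction of the structure group to the
stabilizer $G^\omega$, that is, a family of states which is $\omega$ in suitable
local trivializations.

\begin{prop}\label{P:triv}
For a chain bundle $\cA$ of infinite rank over a CW complex $X$, the existence of
a cut and the existence of a vacuum are each equivalent to $\DD(\cA)=0$. Up to
concordance, cuts and vacua both correspond to trivializations of $\cA$, and when
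they exist they form torsors for $H^3(X;\Z)$.
\end{prop}

\begin{proof}
Since $[X,G_\infty]=H^3(X;\Z)$, it suffices to show that the two subgroups are
weakly contractible. For the first this is Proposition~\ref{P:half}.

Let $\xi\in H^{\otimes I}$ be the vector of $\omega$. If $\alpha\in G^\omega$,
then $\xi$ is a product for $P_R\otimes Q_R$. For a family in $G^\omega$, the
elements of $\cF_{m,R}$ which fix the line $\C\xi$ therefore form a principal
subbundle. Its group is the product of two stabilizers of lines in $\PU(\ell^2)$.
Each of these is isomorphic to $\U(\ell^2)$ and so is contractible. We now repeat
the proofs of Propositions~\ref{P:half} and \ref{P:fibration} using sections of
these subbundles. All the unitaries which occur, including the $w_j(s)$, preserve
$\omega$. The result is a fibration over $G^\omega$ with weakly contractible total
space, whose fiber is the stabilizer of $\omega$ in $G_\loc$. That is an
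increasing union of copies of $\U(\ell^2)$, so it too is weakly contractible.
\end{proof}

Take the chain bundle over $B\mathrm{Spin}$ with class $\frac12p_1$, and pull it
back to a spin manifold $X$. Its class is that of the Brylinski-McLaughlin bigerbe
of \cite{KM}. String structures are by definition null-homotopies of
$\frac12p_1:X\to K(\Z,4)$, so Proposition~\ref{P:triv} identifies them with the
cuts of this bundle, and also with its vacua.

\subsection{Representability in finite rank}

\begin{thm}\label{T:Serre}
Let $X$ be a finite CW complex and $n<\infty$. A class $x\in H^4(X;\Z)$ equals
$\DD(\cA)$ for a chain bundle $\cA$ of rank $n$ if and only if $n^jx=0$ for some
$j$.
\end{thm}

\begin{proof}
Let $F$ be the homotopy fiber of $BG_n^\circ\to BG_\infty$. It is simply
connected. Stabilization maps the fibration of Proposition~\ref{P:fibration} in
rank $n$ to the one in infinite rank, and both total spaces are weakly
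contractible. So $\Omega^2F$ is weakly equivalent to the homotopy fiber of
$G_{n,\loc}\to G_{\infty,\loc}$. That homotopy fiber is the pullback of the weakly
contractible circle bundle $\U_{\infty,\loc}$, namely $\U_{n,\loc}$. Hence every
homotopy group of $F$ is a $\Z[\frac1n]$-module.

Suppose $n^jx=0$. Then $x$ is the Bockstein of a class in $H^3(X;\Z/n^j)$, so its
classifying map factors through
\[
K(\Z/n^j,3)\longrightarrow K(\Z,4)\simeq BG_\infty .
\]
The reduced cohomology of $K(\Z/n^j,3)$ with coefficients in any
$\Z[\frac1n]$-module vanishes. Every obstruction to lifting this map to
$BG_n^\circ$ is therefore zero, and a lift gives the required bundle.

For the converse it suffices to show that the universal class vanishes in
$H^4(BG_n;\Z[\frac1n])$, since
$H^4(X;\Z[\frac1n])=H^4(X;\Z)\otimes\Z[\frac1n]$ for finite $X$. By
Theorem~\ref{T:type}, the only nonzero homotopy group of $BG_n^\circ$ in degrees
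up to four is $\pi_3=\Z[\frac1n]/\Z$. By the Hurewicz theorem with $n$ inverted,
$H^i(BG_n^\circ;\Z[\frac1n])=0$ for $1\le i\le4$. The Serre spectral sequence of
$BG_n\to B\Lambda_n$ then shows that restriction along the splitting
$\Lambda_n\to G_n$ is an isomorphism on $H^4(\,\cdot\,;\Z[\frac1n])$.

The restriction of the universal bundle to the torus $B\Lambda_n$ is a tensor
product of bundles, each pulled back from one of the circle factors, with
monodromies $\tau_p$. A circle carries no 4-classes, so the class of this product
is zero by additivity.
\end{proof}

\section{Higher degree}\label{S:higher}

Now let $d\ge0$ be arbitrary and take $H=L^2[0,1]$. For finite $S$ put
$D(S)=L^\infty([0,1]^S)\subset A(S)$, and let $D$ be the union of these algebras.
Fix $r\ge1$, and let $\cD^r\subset G^r$ be the closed set of automorphisms which
fix $D$ pointwise.

Write $\U(S)$ for the unitary group of $D(S)$ with the $L^2$ metric, so that
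$\U(\emptyset)=\U(1)$. If $x\in S$, replacing a function by $1$ where the
coordinate at $x$ is less than $s$ contracts $\U(S)$, and also each ball about
$1$, as $s$ runs from $0$ to $1$. Such groups of measurable functions are used to
build resolutions by Moore \cite{Moore}, and groups of step functions by Segal
\cite{Segal}.

\subsection{A resolution}

Give $\R^d$ the cubical cell structure with vertices $\Z^d$. For a vertex $v$ put
$S_v=v+\{0,\dots,r\}^d$. For a cell $\sigma$ let $S_\sigma$ be the intersection of
the $S_v$ over its vertices; this is nonempty because $r\ge1$. The Polish abelian
groups
\[
C_k=\prod_{\dim\sigma=k}\U(S_\sigma)
\]
are contractible and have bases of contractible neighborhoods of the identity.
The cellular boundary, together with the inclusions $\U(S_\sigma)\subset\U(S_\tau)$
for faces $\tau$ of $\sigma$, makes them a complex. We map $C_0$ to $\cD^r$ by
$(f_v)\mapsto\prod_v\Ad f_v$, and $\U(1)$ to $C_d$ by multiples of the fundamental
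cycle. All these maps are continuous, and consecutive ones compose trivially.

\begin{prop}\label{P:resolution}
The set $\cD^r$ is an abelian group, and the sequence
\begin{equation}\label{E:res}
1\to\U(1)\to C_d\to\cdots\to C_0\to\cD^r\to1
\end{equation}
is exact.
\end{prop}

\begin{proof}
We write circle-valued functions additively, and use the M\"obius inversion
familiar from the theory of random fields \cite{Grim}. Fix
$\eta\in[0,1]^{\Z^d}$. For a Borel function $f$ of finitely many coordinates
$y_x$, and a finite set $T$, let
\[
f_T(y)=\sum_{T'\subset T}(-1)^{|T\setminus T'|}
f\big(y|_{T'},\eta|_{\Z^d\setminus T'}\big).
\]
Then $f_T$ is additive in $f$ and depends only on the coordinates in $T$. It
vanishes if $f$ is independent of some coordinate in $T$, and $f=\sum_Tf_T$. Each
argument below involves countably many functions and countably many identities
between them which hold almost everywhere. By Fubini's theorem we may choose
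$\eta$ so that all these identities still hold almost everywhere after any set of
coordinates is frozen at $\eta$.

We first show that $C_0\to\cD^r$ is onto. Let $\alpha\in\cD^r$ and let $S$ be
finite. Since $\alpha^{\pm1}(A(S))$ commutes with $D(S^r\setminus S)$, the map
$\alpha$ restricts to an automorphism of the type I algebra
$A(S)\otimes D(S^r\setminus S)$. It fixes the center, so it is inner. An
implementing unitary $u^S$ commutes with the maximal abelian algebra $D(S^r)$, and
hence lies in $\U(S^r)$. If $x\in S$, then $u^S-u^{\{x\}}$ is independent of
$y_x$.

For $T\neq\emptyset$ define $\phi^T=(u^{\{x\}})_T$, where $x\in T$. Comparison with
$S=\{x,x'\}$ shows that this does not depend on the choice of $x$. It vanishes
unless $T\subset\{x\}^r$ for every $x\in T$, in which case $T$ lies in some $S_v$.
Since $u^{\{x\}}-\sum_{T\ni x}\phi^T$ is independent of $y_x$, the automorphism
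$\prod_T\Ad\phi^T$ agrees with $\alpha$ at each site. Assigning each such $T$ to a
cube containing it gives a preimage of $\alpha$. In particular $\cD^r$ is an
abelian group.

Now let $f=(f_\sigma)\in C_k$ lie in the kernel of the next map. For each $T$ the
components $(f_\sigma)_T$ form a cycle with coefficients in $\U(T)$ on the
subcomplex
\[
\Sigma_T=\{\sigma:T\subset S_\sigma\}.
\]
Suppose $T\ne\emptyset$. Then $\Sigma_T$ is empty or a finite box. When $k=0$ the
cycle has total sum zero, because $\sum_{v:\,x\in S_v}f_v$ is independent of $y_x$
for each $x\in T$. So the cycle bounds if $k<d$, and vanishes if $k=d$.

For $T=\emptyset$ we have a locally finite cycle on $\R^d$ with coefficients in
$\U(1)$. It bounds if $k<d$, and is a multiple of the fundamental cycle if $k=d$.
Each cell lies in only finitely many $\Sigma_T$, so the bounding chains can be
summed over $T$. This proves exactness.
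\end{proof}

\subsection{Classification in every degree}

The choices in the last proof are not continuous. Continuity is recovered from a
selection theorem. Call a metrizable group \emph{locally $k$-connected} if, for
$i\le k$, maps from $S^i$ to small enough neighborhoods of the identity contract
within any prescribed neighborhood.

\begin{lem}\label{L:Michael}
Let $1\to N\to C\to B\to1$ be an exact sequence of Polish abelian groups and
continuous homomorphisms, with $N$ and $C$ locally $k$-connected for all $k$. Then
$C\to B$ is a Serre fibration, and $B$ is locally $k$-connected for all $k$.
\end{lem}

\begin{proof}
Michael's theorem \cite[Thm.~1.2]{Mic} concerns a lower semicontinuous family of
nonempty closed subsets of a complete metric space, parameterized by a compact
metric space of dimension at most $k+1$. If the family is equi-locally
$k$-connected, then a continuous selection over a closed set extends to a
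neighborhood of that set.

The cosets of $N$ are equi-locally $k$-connected, being translates of one another.
They vary lower semicontinuously over $B$ by the open mapping theorem for Polish
groups. Hence a map to $B$ from a finite dimensional compact metric space lifts
near any point, with any prescribed value there. The pullback of $C$ to a cube is
thus a principal $N$-bundle, and so is trivial. This gives the homotopy lifting
property.

Suppose maps $f_j:S^k\to B$ converge uniformly to the identity. Together they
define a map on the one point compactification of $\bigsqcup_jS^k$. Lifting it
near infinity gives, for large $j$, lifts of the $f_j$ which converge uniformly to
the identity of $C$. These bound discs converging to the identity, and therefore
so do the $f_j$.
\end{proof}

\begin{thm}\label{T:all}
For every $d\ge0$ and $r\ge1$ the Polish abelian group $\cD^r$ is a $K(\Z,d+2)$.
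Over a CW complex $X$, isomorphism classes of bundles of lattice algebras with
structure group $\cD^r$ are in natural bijection with $H^{d+3}(X;\Z)$.
\end{thm}

\begin{proof}
Break \eqref{E:res} into short exact sequences
\[
1\to Z_k\to C_k\to Z_{k-1}\to1,\qquad Z_d=\U(1),\quad Z_{-1}=\cD^r.
\]
For $k\geq0$ the group $Z_k$ is a kernel, hence closed in $C_k$ and Polish. By
Lemma~\ref{L:Michael} and descending induction, each of these sequences is a Serre
fibration. As $C_k$ is contractible, $\pi_iZ_{k-1}\cong\pi_{i-1}Z_k$. Starting from
$\U(1)=K(\Z,1)$, we reach $K(\Z,d+2)$ after $d+1$ steps.
\end{proof}

For $d=0$ the group is $\U(L^\infty[0,1])/\U(1)$, whose inclusion in $\PU(H)$ is a
weak equivalence. The corresponding statement for $d=1$ shows that the two
classifications by $H^4$ agree.

\begin{cor}
For $d=1$ the inclusion $\cD^1\to G_\infty$ is a weak equivalence. Thus every chain
bundle of infinite rank over a CW complex has commuting transition functions of
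spread at most one.
\end{cor}

\begin{proof}
The inclusion is covered by the map
\[
C_0\longrightarrow G_-\times G_+,\qquad
f\longmapsto\Big(\prod_{v<0}\Ad f_v,\ \prod_{v\ge0}\Ad f_v\Big)
\]
between weakly contractible total spaces. An element of $C_1$ is a sequence
$g_v\in\U(\{v\})$, with boundary $f_v=g_vg_{v+1}^{-1}$. The induced map on fibers,
$C_1/\U(1)\to G_\loc$, is therefore $g\mapsto\Ad g_0$. It is covered by the circle
equivariant map $g\mapsto g_0$ from $C_1$ to $\U_\loc$, and both of these spaces
are weakly contractible. So the map on fibers is a weak equivalence, and hence so
is the map on bases.
\end{proof}

\end{document}
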